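\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{atom}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\QC}{\operatorname{QC}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rmmod}{\mathrm{mod}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
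\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eH}{\EuScript{H}}
\newcommand{\eN}{\EuScript{N}}
\newcommand{\eS}{\EuScript{S}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[Boundedness of coherent Springer sheaves via Serre duality]{Cohomological boundedness of coherent Springer sheaves\\ via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Propp's theorem on the universal trace functor of a partial affine Hecke category: it has amplitude in $[-\dim T^*(G/P),0]$ for the exotic t-structure, and is left t-exact for the monoidally dual t-structure. In particular, coherent Springer sheaves lie in degree $0$. The upper bound follows from evaluating the trace on a tilting bundle. Both lower bounds follow from the upper bound by Serre duality, because there are finitely many nilpotent orbits. The argument works for an arbitrary equivariant tilting bundle, and removes the hypothesis of a graded lift from the $q$-specialized theorem.
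\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Origins of the problem}

\begin{atom}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$, with Lie algebra $\g$ and nilpotent cone $\eN$. Let $\wt{G}:=G\times\bG_m$ act on $\g$ by conjugation and by scaling in weight $-2$. Ben-Zvi--Chen--Helm--Nadler \cite{bchn} realize the affine Hecke algebra as the endomorphisms of a coherent complex $\cS$ on the derived loop space $\cL(\g/\wt{G})$. This \emph{coherent Springer sheaf} is the trace of the unit object of the affine Hecke category. Its specializations correspond to the Iwahori block under the categorical local Langlands correspondence.

The complex $\cS$ is a derived pushforward from a derived stack, so it could have cohomology in both positive and negative degrees. That $\cS$ and its specializations lie in degree $0$ was conjectured in \cite[Conj.~4.15]{bchn}, \cite[Conj.~2.17]{hellmann} and \cite[Conj.~4.4.2]{zhu}. The case of $\mathrm{SL}_2$ was checked in \cite{bchn}, and a Lie algebra analogue is due to Ginzburg \cite{ginzburg}.
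\end{atom}

\begin{atom}
Propp \cite{propp} proved that $\cS$ and all its specializations lie in degree $0$, by bounding the trace of an arbitrary object of the Hecke category. His lower bounds are obtained one nilpotent orbit at a time, from local cohomology on Slodowy slices and a Koszul resolution. This requires a Koszul grading on the noncommutative partial Springer resolution, which comes from a parabolic Arkhipov--Bezrukavnikov equivalence. It also requires certain covers of reductive centralizers, which are constructed type by type.

A different route passes through the categorical local Langlands correspondence. In this way, Zhu \cite[Thm.~5.10]{zhu-tame} shows that the sheaves attached to compact inductions from parahoric subgroups are maximal Cohen--Macaulay. Sempliner--Yang \cite{sy} obtain a version with modular coefficients, under additional hypotheses, and apply it to coherent Springer sheaves.

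Here we prove Propp's theorem in full, using only tilting bundles and coherent duality on smooth varieties.
\end{atom}

\subsection{Statement of results}

\begin{atom}
\label{atm:intro-setup}
Fix a parabolic subgroup $P\subset G$. Let $\wt{\eN}_P:=T^*(G/P)$, and let $\eN_P\subset\eN$ be the image of the moment map $\wt{\eN}_P\to\g$. The mixed partial affine Hecke category is
\[
\eH_P:=\QC^!(\wt{\eN}_P\times_{\g}\wt{\eN}_P/\wt{G}),
\]
a rigid monoidal category under $*$-convolution. Its universal trace functor $[-]$ takes values in $\QC^!(\cL(\wh{\eN}_P/\wt{G}))$. This is the full subcategory of $\QC^!(\cL(\g/\wt{G}))$ of objects supported over $\eN_P$, and we give it the induced standard t-structure.

Let $\cE_P$ be the $\wt{G}$-equivariant tilting bundle on $\wt{\eN}_P$ of Bezrukavnikov--Mirkovi\'c \cite{bm,bl}.\footnote{These references treat simply connected semisimple groups. In general they give a bundle equivariant for $G'\times\bG_m$, where $G'\to G$ is a central isogeny. Tensor each isotypic summand for the kernel with a nonzero finite-dimensional representation of $G'$ on which the kernel acts by the inverse character. The result is a $\wt{G}$-equivariant tilting bundle defining the same t-structure; compare \cite[\S3.2]{propp}.} A compact object $\cF\in\eH_P$ is connective (resp.\ coconnective) for the \emph{exotic t-structure} if the non-equivariant complex $\Hom(\cE_P^\vee\boxtimes\cE_P,\cF)$ is so. The following statement is \cite[Thm.~1.2.2]{propp}.
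\end{atom}

\begin{theorem}
\label{thm:intro}
\begin{enumerate}[leftmargin=*]
\item The functor
\[
[-]\colon\eH_P\to\QC^!(\cL(\wh{\eN}_P/\wt{G}))
\]
has cohomological amplitude in $[-\dim\wt{\eN}_P,0]$, for the exotic t-structure on the source and the standard t-structure on the target.
\item If $\cF\in\eH_P$ is compact and its right (equivalently, left) monoidal dual is connective for the exotic t-structure, then $[\cF]$ is coconnective. Thus $[-]$ is left t-exact for the monoidal dual of the exotic t-structure.
\end{enumerate}
\end{theorem}

\begin{atom}
The same proof gives both statements for the trace $[-]_q$ of the $G$-equivariant Hecke category twisted by any $q\in\bG_m$. For $[-]_q$, the lower bounds were proved in \cite[Thm.~7.1.10]{propp} for objects admitting a $\bG_m$-equivariant lift. Propp expected this hypothesis to be unnecessary away from roots of unity; we find that it is unnecessary for every $q$. We also recover right t-exactness over Slodowy slices. See \S\ref{subsec:application}.

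Since the monoidal unit is connective and self-dual, we obtain:
\end{atom}

\begin{corollary}
\label{cor:intro}
The partial coherent Springer sheaf $\cS_P:=[\Delta_*\cO_{\wt{\eN}_P}]$ and its specializations $\cS_{P,q}:=[\Delta_*\cO_{\wt{\eN}_P}]_q$ lie in cohomological degree $0$.
\end{corollary}

\subsection{Strategy of the proof}

\begin{atom}
Write $X=\wt{\eN}_P$, $d=\dim X$ and $H=\wt{G}$. Cohomological degrees are unaffected by forgetting equivariance or by pushing forward along a closed immersion. After these operations, $\cF$ becomes a perfect complex $K$ on $X\times X$, and $[\cF]$ becomes $\tau(K):=p_*\gamma^*K$, where
\[
X\times X\xleftarrow{\ \gamma\ }X\times H\xrightarrow{\ p\ }\g\times H,\qquad\gamma(x,h)=(hx,x).
\]
All three varieties are smooth. We make three observations.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item By equivariance, $\tau(\cE_P^\vee\boxtimes\cE_P)=\End(\cE_P)\otimes\cO(H)$, which lies in degree $0$. Hence $\tau$ is right t-exact.
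\item The complex $\tau(K)$ is supported on $\{(v,h):v\in\eN,\ hv=v\}$. This set has dimension $\dim H$, since there are finitely many nilpotent orbits.
\item The Grothendieck--Serre dual of $\tau(K)$ is $\tau(K^\vee[d])[\dim H]$.
\end{enumerate}
If the monoidal dual of $\cF$ is connective, then $\tau(K^\vee[d])$ is connective by (a), applied to the dual tilting bundle. The dual of a connective complex with support of dimension $\le\dim H$ lies in degrees $\ge-\dim H$. By (b) and (c), $\tau(K)$ is therefore coconnective. The bound $-d$ is a shift of this statement.
\end{atom}

\begin{atom}
The ingredients have the following origins. Observation (a) is Propp's argument for right t-exactness, stripped of his explicit Block--Getzler complex. For the trivial group, the use of a tilting object to bound Hochschild homology appears in Buchweitz--Hille \cite{bh}. The computation of monoidal duals in Lemma~\ref{lem:dual} is a variant of the last step in the proof of \cite[Thm.~7.1.2]{propp}. The count in (b) is the usual one for stacks of Langlands parameters. For coherent Springer sheaves, (c) is the known self-duality \cite[Prop.~4.4.1]{zhu}, and duality is also what yields the Cohen--Macaulay property in \cite{zhu-tame}. What we add is that, on $\g\times H$, these facts deduce all of the lower bounds from the upper bound.

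No result of \cite{propp} is used in the proof. Apart from standard facts, the inputs are the tilting bundle and the description of the trace functor in \S\ref{atm:trace}, both of which are needed to state the theorem.
\end{atom}

\subsection{Overview}

Section~\ref{sec:conv} expresses traces and monoidal duals in terms of complexes on smooth varieties. Section~\ref{sec:bound} proves the bounds and applies them to affine Hecke categories.

\subsection{Assumptions and notation}

\begin{atom}
Categories, functors, $\Hom$-complexes and fiber products are derived, as in \cite{gr}. We write $\QC$ for quasi-coherent complexes, $\Coh$ for bounded coherent complexes, and $\QC^!$ for ind-coherent sheaves. \emph{Connective} means in degrees $\le0$, and \emph{coconnective} means in degrees $\ge0$. Varieties are separated and equidimensional. The $\cO$-linear dual of a perfect complex $K$ is $K^\vee$.
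\end{atom}

\begin{atom}
\label{atm:tilting}
A vector bundle $\cT$ on a variety $Y$ is \emph{tilting} if it generates $\QC(Y)$ and $\End(\cT)$ lies in degree $0$. In this case $\Hom(\cT,-)$ is an equivalence from $\QC(Y)$ to the derived category of right $\End(\cT)$-modules \cite[Thm.~7.1.2.1]{lurie}.

Duals and external products of tilting bundles are tilting. The condition on $\End$ is clear for duals, and follows from the K\"unneth formula for products. A perfect complex generates $\QC(Y)$ if and only if its thick closure contains all perfect complexes, a condition preserved by duality, and an external product of compact generators is a generator \cite[Thms.~2.1.2, 3.1.1, Lem.~3.4.1]{bvdb}.
\end{atom}

\begin{atom}
\label{atm:duality}
For a smooth variety $Y$ of dimension $n$, set $\omega_Y:=\Omega^n_Y[n]$ and $\bD:=\cHom(-,\omega_Y)$. The functor $\bD$ is an anti-involution of $\Coh(Y)$ which commutes with proper pushforward \cite{hartshorne}. If $\cM$ is a coherent sheaf with support of dimension $\le m$, then $\mathcal{E}xt^i(\cM,\Omega_Y^n)=0$ for $i<n-m$ and for $i>n$; that is, $\bD\cM$ lies in degrees $[-m,0]$. Filtering a complex $\cM\in\Coh(Y)$ by its truncations gives:
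\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\cM$ is connective with support of dimension $\le m$, then $\bD\cM$ lies in degrees $\ge-m$.
\item\label{D2} If $\cM$ is coconnective, then $\bD\cM$ is connective.
\end{enumerate}
If $\Omega_Y^n$ is trivial and $f\colon Y\to U$ is a proper map to a smooth variety, then $\bD f_*\simeq f_*\bD$ gives Serre duality in the form
\begin{equation}
\label{eqn:serre}
\Hom_Y(\cM,\cM')[n]\simeq\Hom_U(f_*\cHom(\cM',\cM),\omega_U),\qquad\cM,\cM'\in\Coh(Y).
\end{equation}
\end{atom}

\section{Convolution categories}
\label{sec:conv}

In this section, we fix a setting that covers all the Hecke categories of interest. We then compute the trace and the monoidal dual of an object in terms of its underlying kernel.

\subsection{The exotic t-structure}

\begin{atom}
\label{atm:setup}
Fix the following data.
\begin{enumerate}[label=(\roman*)]
\item A linear algebraic group $H$ and a proper equivariant map $\pi\colon X\to V$ of smooth $H$-varieties, where $V$ is affine, and $X$ has dimension $d$ and (non-equivariantly) trivial canonical bundle.
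\item Automorphisms of $X$ and $V$, both denoted $\phi$, which commute with $\pi$ and with $H$.
\item\label{itm:bundle} An $H$-equivariant vector bundle $\cE$ on $X$ whose underlying bundle is tilting and satisfies $\phi^*\cE\simeq\cE$.
\end{enumerate}
Theorem~\ref{thm:intro} needs only $\phi=\id$. Note that $\cE^\vee$ also satisfies \ref{itm:bundle}, and that $\cT:=\cE^\vee\boxtimes\cE$ is a tilting bundle on $X\times X$.
\end{atom}

\begin{atom}
\label{atm:exotic}
Set $Z:=X\times_VX$, with its closed immersion $i\colon Z\to X\times X$. Let $\eH:=\QC^!(Z/H)$, with its $*$-convolution $\star$. The compact objects of $\eH$ are those of $\Coh(Z/H)$. Given such an object $\cF$, we forget its equivariance and define
\[
K_\cF:=i_*\cF\in\Coh(X\times X),\qquad\cF_\rmmod:=\Hom_Z(i^*\cT,\cF)\simeq\Hom_{X\times X}(\cT,K_\cF).
\]
Since $Z$ is proper over the affine variety $V$, we may regard $\cF_\rmmod$ as an object of $\Coh(V)$.

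By definition, $\cF$ is connective (resp.\ coconnective) for the \emph{exotic t-structure} if $\cF_\rmmod$ is so. The t-structure is extended to $\eH$ by ind-completion: an arbitrary object is connective (resp.\ coconnective) if it is a filtered colimit of compact objects with that property. Likewise, an object is coconnective for the \emph{monoidally dual t-structure} if it is a filtered colimit of compact objects whose monoidal duals are connective for the exotic t-structure.
\end{atom}

\subsection{Categorical traces}

\begin{atom}
\label{atm:trace}
We recall the description of the trace from \cite[\S1.2, \S3]{bnp} and \cite[\S3]{bchn}. Let $\cL_\phi(V/H)$ be the fiber product of the diagonal of $V/H$ with the graph $(\phi,\id)$. The monoidal category $\eH$ is rigid, and its trace with respect to $\phi^*$ is a full subcategory of $\QC^!(\cL_\phi(V/H))$. The universal trace functor $[-]$ is the continuous functor given by $*$-pullback and pushforward along the correspondence
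\begin{equation}
\label{eqn:corr}
Z/H\longleftarrow Z/H\times_{X/H\times X/H}X/H\longrightarrow\cL_\phi(V/H).
\end{equation}
Here the fiber product is taken along the graph $(\phi,\id)$ of $X/H$, and the second arrow is induced by $\pi$.\footnote{The reference \cite{bchn} uses $!$-convolution and $!$-pullback. Tensoring with the dualizing complex of one factor $X/H$ exchanges the two conventions.} We always regard $[-]$ as taking values in $\QC^!(\cL_\phi(V/H))$, with its standard t-structure.

Define maps
\[
X\times X\xleftarrow{\ \gamma\ }X\times H\xrightarrow{\ p\ }V\times H,\qquad\gamma(x,h)=(\phi(hx),x),\qquad p(x,h)=(\pi(x),h),
\]
and set $\tau:=p_*\gamma^*\colon\QC(X\times X)\to\QC(V\times H)$. This functor preserves colimits. It also preserves coherent complexes, since $X\times X$ is smooth and $p$ is proper.
\end{atom}

\begin{lemma}
\label{lem:trace}
Let $\cF\in\eH$ be compact. Then $[\cF]$ is coherent, and it has nonzero cohomology in exactly the same degrees as $\tau(K_\cF)$.
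\end{lemma}

\begin{proof}
The maps $\gamma$ and $p$ lie over $V\times V$, where $V\times H$ maps to $V\times V$ by $(v,h)\mapsto(\phi(hv),v)$. Base change along the diagonal of $V$ gives a diagram with cartesian squares
\[
\begin{tikzcd}
Z\arrow[d,"i"']&W\arrow[l,"\gamma'"']\arrow[r,"p'"]\arrow[d,"i'"]&L\arrow[d,"j"]\\
X\times X&X\times H\arrow[l,"\gamma"']\arrow[r,"p"]&V\times H,
\end{tikzcd}
\]
whose vertical maps are closed immersions.

For $Y=X$ or $V$, the base change of the graph $(\phi,\id)\colon Y/H\to Y/H\times Y/H$ to $(Y\times Y)/H$ is
\[
(Y\times H)/H\to(Y\times Y)/H,\qquad(y,h)\mapsto(\phi(hy),y),
\]
where $H$ acts on itself by conjugation. Hence \eqref{eqn:corr} is the quotient of the top row by $H$, and the pullback of $[\cF]$ to $L$ is $p'_*\gamma'^*\cF$. This is coherent, because $\gamma'$ has finite Tor-dimension and $p'$ is proper. By base change,
\[
j_*p'_*\gamma'^*\cF\simeq p_*i'_*\gamma'^*\cF\simeq p_*\gamma^*i_*\cF=\tau(K_\cF).
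\]
Finally, both $j_*$ and pullback along $L\to L/H$ are t-exact and conservative on coherent complexes.
\end{proof}

\subsection{Monoidal duals}

\begin{atom}
By rigidity, each compact object of $\eH$ has left and right monoidal duals, which are again compact. The next lemma shows, in particular, that one of them is connective if and only if the other is.
\end{atom}

\begin{lemma}
\label{lem:dual}
Let $\cF\in\eH$ be compact, and let $\cF^\dagger$ be its left or right monoidal dual. Then, as complexes of vector spaces,
\[
(\cF^\dagger)_\rmmod\simeq\Hom_V(\cF_\rmmod,\omega_V)[-d]\simeq\Hom_{X\times X}(\cT^\vee,K_\cF^\vee[d]).
\]
\end{lemma}

\begin{proof}
Forgetting equivariance is monoidal, so we may work in $\Coh(Z)$. This category acts on $\Coh(X)$ on the right and on the left, by
\[
\cM\star\cG=\pr_{2,*}(\pr_1^*\cM\otimes\cG),\qquad\cG\star\cM=\pr_{1,*}(\cG\otimes\pr_2^*\cM),
\]
where $\pr_1,\pr_2\colon Z\to X$ are the projections. The projection formula gives
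\[
\cG_\rmmod\simeq\pi_*\cHom(\cE,\cE\star\cG)\simeq\pi_*\cHom(\cE^\vee,\cG\star\cE^\vee).
\]
For one of the two duals, $-\star\cF^\dagger$ is right adjoint to $-\star\cF$. Then by \eqref{eqn:serre} for $\pi$,
\[
(\cF^\dagger)_\rmmod\simeq\Hom_X(\cE,\cE\star\cF^\dagger)\simeq\Hom_X(\cE\star\cF,\cE)\simeq\Hom_V(\cF_\rmmod,\omega_V)[-d].
\]
For the other dual, $\cF^\dagger\star-$ is right adjoint to $\cF\star-$, and the same computation applies with $\cE^\vee$ and the left action.

For the second isomorphism, note that $(\pi\times\pi)_*\cHom(\cT,K_\cF)\simeq\Delta_{V,*}\cF_\rmmod$. By \eqref{eqn:serre} for $\pi\times\pi$, followed by duality for the diagonal $\Delta_V$, we get
\[
\Hom_{X\times X}(\cT^\vee,K_\cF^\vee)[2d]\simeq\Hom_{X\times X}(K_\cF,\cT)[2d]\simeq\Hom_{V\times V}(\Delta_{V,*}\cF_\rmmod,\omega_{V\times V})\simeq\Hom_V(\cF_\rmmod,\omega_V).\qedhere
\]
\end{proof}

\section{Bounding the trace}
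\label{sec:bound}

In this section, we prove the bounds in the setting of \S\ref{atm:setup}. We then specialize to partial Springer resolutions.

\subsection{The main result}

\begin{theorem}
\label{thm:main}
In the setting of \S\ref{atm:setup}, give $\eH$ the exotic t-structure.
\begin{enumerate}
\item\label{itm:conn} The functor $[-]$ is right t-exact.
\end{enumerate}
Suppose moreover that $H$ has finitely many orbits on $\pi(X)$.
\begin{enumerate}[resume]
\item\label{itm:coconn} If $\cF\in\eH$ is compact and its left or right dual $\cF^\dagger$ is connective, then $[\cF]$ is coconnective. Hence $[-]$ is left t-exact for the monoidally dual t-structure.
\item\label{itm:amp} If $\cF\in\eH$ is coconnective, then $[\cF]$ lies in degrees $\ge-d$. Hence $[-]$ has amplitude in $[-d,0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $[-]$ is continuous, and both halves of the standard t-structure on $\QC^!(\cL_\phi(V/H))$ are closed under filtered colimits. By \S\ref{atm:exotic}, we may therefore assume throughout that $\cF$ is compact. By Lemma~\ref{lem:trace}, we may replace $[\cF]$ with $\tau(K_\cF)$.

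\begin{atom}
\label{atm:step-conn}
We first prove the following claim, which gives \eqref{itm:conn}.
\begin{enumerate}
\item[($*$)] If $K\in\QC(X\times X)$ and $\Hom(\cT,K)$ is connective, then $\tau(K)$ is connective.
\end{enumerate}
A connective complex of $\End(\cT)$-modules has a free resolution in degrees $\le0$. By \S\ref{atm:tilting}, $K$ thus lies in the smallest full subcategory containing $\cT$ and closed under colimits. Since $\tau$ preserves colimits, and colimits of connective objects are connective, it suffices to treat $K=\cT$.

The equivariant structure on $\cE$ and the isomorphism $\phi^*\cE\simeq\cE$ give $\gamma^*\cT\simeq(\cE^\vee\otimes\cE)\boxtimes\cO_H$. Hence
\[
\Gamma(V\times H,\tau(\cT))\simeq\End(\cE)\otimes\cO(H).
\]
This lies in degree $0$, and $V\times H$ is affine, so ($*$) follows. Replacing $\cE$ with $\cE^\vee$ shows that ($*$) also holds with $\cT^\vee$ in place of $\cT$.
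\end{atom}

\begin{atom}
\label{atm:step-supp}
Now assume that $H$ has finitely many orbits on $\pi(X)$, and set $m:=\dim H$. If $K\in\Coh(X\times X)$ is supported on $Z$, then $\tau(K)$ is supported on the closed set
\[
\Sigma:=p(\gamma^{-1}(Z))=\{(v,h)\in\pi(X)\times H:\phi(hv)=v\}.
\]
Let $O\subset\pi(X)$ be an orbit. The fiber of $\Sigma$ over $v\in O$ is either empty or a coset of the stabilizer of $v$, so it has dimension at most $m-\dim O$. Thus the part of $\Sigma$ over $O$ has dimension at most $m$. As there are finitely many orbits, $\dim\Sigma\le m$.
\end{atom}

\begin{atom}
\label{atm:step-dual}
We prove \eqref{itm:coconn}. Set $K:=K_\cF$ and $C:=\tau(K^\vee[d])$. By Lemma~\ref{lem:dual}, the complex $\Hom(\cT^\vee,K^\vee[d])\simeq(\cF^\dagger)_\rmmod$ is connective. So $C$ is connective, by ($*$) for $\cT^\vee$. Since $K^\vee$ is supported on $Z$, the support of $C$ has dimension at most $m$ by \S\ref{atm:step-supp}.

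The map $p$ is proper, the complex $K$ is perfect, and $\omega_{X\times H}\simeq\cO[d+m]$. Therefore
\begin{equation}
\label{eqn:key}
\bD C\simeq p_*\bD(\gamma^*K^\vee[d])\simeq p_*\gamma^*K[m]=\tau(K)[m].
\end{equation}
By \ref{D1}, the left-hand side lies in degrees $\ge-m$. Hence $\tau(K)$ is coconnective.
\end{atom}

\begin{atom}
We prove \eqref{itm:amp}. Suppose that $\cF_\rmmod$ is coconnective. By \ref{D2} and affineness of $V$, the complex $\Hom_V(\cF_\rmmod,\omega_V)$ is connective. By Lemma~\ref{lem:dual}, this says that $\cF^\dagger[d]=(\cF[-d])^\dagger$ is connective. Applying \eqref{itm:coconn} to $\cF[-d]$ shows that $[\cF]$ lies in degrees $\ge-d$.
\end{atom}

All three assertions are now proved.
\end{proof}

\begin{remark}
Under the finiteness hypothesis, suppose that $\cF$ is compact and that both $\cF$ and $\cF^\dagger$ are connective. Then $\tau(K_\cF)$ is a sheaf with support of dimension at most $m$. Its dual $C[m]$ lies in degrees $\le-m$, and also in degrees $\ge-m$ by \ref{D1}. So $\tau(K_\cF)$ is either zero or Cohen--Macaulay of dimension $\dim H$.
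\end{remark}

\subsection{Application to affine Hecke categories}
\label{subsec:application}

\begin{atom}
\label{atm:springer}
Take $X=\wt{\eN}_P$, $V=\g$ and $\cE=\cE_P$, and let $\pi$ be the moment map. It is proper, and $X$ has trivial canonical bundle because it is symplectic. Moreover, $G$ has finitely many orbits on $\pi(X)\subset\eN$. So all parts of Theorem~\ref{thm:main} apply in the following two cases.
\begin{enumerate}[label=(\alph*)]
\item The group is $H=\wt{G}$, and $\phi=\id$. This proves Theorem~\ref{thm:intro}.
\item The group is $H=G$, and $\phi$ is the action of an arbitrary $q\in\bG_m$; here $\phi^*\cE_P\simeq\cE_P$ by $\bG_m$-equivariance. This proves the statements of Theorem~\ref{thm:intro} for the twisted trace $[-]_q$ on all of $\QC^!(\wt{\eN}_P\times_\g\wt{\eN}_P/G)$.
\end{enumerate}
\end{atom}

\begin{atom}
Now let $V=\eS_e$ be a Slodowy slice, and $X=\wt{\eN}_P\times_\g\eS_e$. By transversality, $X$ is a smooth subvariety of $\wt{\eN}_P$ with trivial normal bundle, so its canonical bundle is trivial. The restriction $\cE$ of $\cE_P$ generates $\QC(X)$, since $X\to\wt{\eN}_P$ is affine. The complex $\End(\cE)\simeq\End(\cE_P)\otimes_{\cO(\g)}\cO(\eS_e)$ is connective, and it is coconnective since $\cE$ is a vector bundle. Thus $\cE$ is tilting.

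Let $H\subset\wt{G}$ be any closed subgroup preserving $\eS_e$, and let $\phi$ be the action of an element of $\wt{G}$ which preserves $\eS_e$ and centralizes $H$. Then Theorem~\ref{thm:main}\eqref{itm:conn} applies. This includes the right t-exactness statements over slices in \cite[Thms.~7.1.2, 7.1.10]{propp}.
\end{atom}

\subsection{Twisted coherent Springer sheaves}

\begin{atom}
For a character $\lambda$ of $P$, let $\cO(\lambda)$ be the associated line bundle on $\wt{\eN}_P$, and set $\cS_P(\lambda):=[\Delta_*\cO(\lambda)]$. We work in either case of \S\ref{atm:springer}, so that what follows holds equally for $[-]_q$.
\end{atom}

\begin{corollary}
\label{cor:twisted}
\begin{enumerate}[leftmargin=*]
\item If $\cK$ is invertible under convolution and connective for the exotic t-structure, then $[\cK]$ is connective and $[\cK^{-1}]$ is coconnective.
\item If $\Ext^{>0}(\cE_P,\cE_P\otimes\cO(\lambda))=0$, then $\cS_P(\lambda)$ is connective and $\cS_P(-\lambda)$ is coconnective. In particular, $\cS_P=\cS_P(0)$ lies in degree $0$.
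\end{enumerate}
\end{corollary}

\begin{proof}
An invertible object is compact and is dual to its inverse, so the first assertion follows from Theorem~\ref{thm:main}. For the second, take $\cK=\Delta_*\cO(\lambda)$. Its inverse is $\Delta_*\cO(-\lambda)$, and $\cK_\rmmod\simeq\Hom(\cE_P,\cE_P\otimes\cO(\lambda))$. For $\lambda=0$ the hypothesis holds because $\cE_P$ is tilting.
\end{proof}

\begin{atom}
This proves Corollary~\ref{cor:intro}. Further examples come from the braid positivity property of \cite[\S1.4]{bm}. As explained in \cite[\S3.1]{propp}, it supplies the hypotheses of Corollary~\ref{cor:twisted} for the kernels of positive affine braids and for dominant characters of $P$. With that input, one recovers \cite[Cor.~1.2.4]{propp}.
\end{atom}

\end{document}
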